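# From 7 to 11: tight distortion bounds for distributed facility location in metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In distributed facility location, each district of agents chooses a representative location, and the facility is then chosen using only the representatives. Filos-Ratsikas and Voudouris proved that, for finitely many locations on a line, the optimal deterministic distortion is 3 with cardinal information and 7 with ordinal information. Their 7 has remained the best lower bound in general metric spaces, where the best upper bound is 11. We prove that the answer is 11. The lower bound holds with two agents per district, and also on instances of polynomial size. In their model, where the winner must be a representative, we also show that the optimal cardinal distortion in general metrics is 5. Finally, we close the other three remaining gaps for deterministic distributed metric voting.

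## 1. Model, previous work and results

### 1.1 Model

An instance consists of a finite set $A$ of alternatives and a finite set of agents partitioned into districts $N_1,\dots,N_k$. All lie in a metric space with distance $d$. For $x\in A$, let

$$c_i(x)=\frac1{|N_i|}\sum_{v\in N_i}d(v,x),\qquad M_i(x)=\max_{v\in N_i}d(v,x).$$

The four standard objectives [3] are

- **avg-avg:** $\frac1k\sum_i c_i(x)$;
- **avg-max:** $\frac1k\sum_i M_i(x)$;
- **max-avg:** $\max_i c_i(x)$;
- **max-max:** $\max_i M_i(x)$.

All our lower bounds use districts of equal size. In that case avg-avg is, up to normalization, the social cost studied in [1].

A *mechanism* is a pair $(f,g)$ of deterministic rules. The rule $f$ sees the preferences in one district only, and returns a *representative* $y_i\in A$. Identical districts get the same representative. The rule $g$ sees the list $(y_1,\dots,y_k)$, the representatives' preferences and the district sizes, and returns the *winner*. As in [1, 3], if there is only one district, its representative wins. We assume neither anonymity nor neutrality.

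- In an **ordinal** mechanism, agents and representatives report rankings of all of $A$ by increasing distance. The rules see no numerical distances.
- In a **cardinal** mechanism, $f$ sees all distances within $A\cup N_i$, and $g$ sees all distances within $A$.

A mechanism is **restricted** if the winner is always a representative, as in [1]. A **free** mechanism may output any alternative, as in [3]. Lower bounds for free mechanisms also apply to restricted ones.

The *distortion* is the supremum, over instances, of the winner's cost divided by the minimum cost of an alternative.

### 1.2 Previous work

For social cost with finitely many alternatives on a line, Filos-Ratsikas and Voudouris [1] proved tight bounds of 3 for cardinal mechanisms and 7 for ordinal or strategyproof mechanisms. Their one gap, for the continuous line, was closed at 2 in [2]. The other three objectives on the line were settled in [2, 3, 5].

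General metrics were left open in [1] and taken up by Anshelevich, Filos-Ratsikas and Voudouris [3]. They showed that composing rules of distortion $\alpha$ and $\beta$ gives distortion at most $\alpha+\beta+\alpha\beta$. This yields 11 for ordinal mechanisms and 3 for free cardinal mechanisms. With $(\alpha,\beta)=(1,2)$ it yields 5 for restricted cardinal mechanisms.

Abam et al. [4] then determined the ordinal values for max-avg (5) and max-max (3), and lowered the ordinal avg-max upper bound to 7. For ordinal social cost, the interval remained $[7,11]$, with the lower bound still that of [1].

### 1.3 New results

| Mechanisms | Objective | Previous lower bound | Known upper bound | **New lower bound** |
|---|---|---|---|---|
| ordinal | avg-avg (social cost) | $7$ [1] | $11$ [3] | **11** |
| ordinal | avg-max | $2+\sqrt5$ [3] | $7$ [4] | **7** |
| restricted cardinal | avg-avg, avg-max | $3$ [1, 3] | $5$ (from [3]) | **5** |
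| cardinal | max-avg, max-max | $1+\sqrt2$ [3] | $3$ [3] | **3** |

**Theorem 1 (main result).** *Consider an ordinal mechanism, free or restricted, with finite distortion for the objective in question.*

*(a) For every $k\ge2$, on instances with $k$ districts of two agents, its distortion is at least*

$$\frac{11(k-1)}{k+11}\ \text{ for avg-avg},\qquad \frac{7(k-1)}{k+5}\ \text{ for avg-max}.$$

*(b) For every integer $\lambda\ge25$, on instances with $6\lambda^4$ alternatives and $\lambda^3$ districts of $\lambda$ agents, its avg-avg distortion is at least $11-49/\lambda$.*

*Both statements hold even when distances strictly increase along every reported ranking. The optimal ordinal distortion is therefore exactly 11 for avg-avg and exactly 7 for avg-max.*

**Theorem 2.** *For every $k\ge3$ there is a finite connected graph with the following property. Take its vertices as alternatives, with the shortest-path metric. Then every restricted cardinal mechanism has social-cost distortion at least $5(k-1)/(k+5)$ on instances with $k$ districts of two agents placed at vertices. The optimal restricted cardinal distortion is exactly 5, for both avg-avg and avg-max.*

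**Theorem 3.** *The optimal cardinal distortion for max-avg and for max-max is exactly 3, for free and for restricted mechanisms.*

Thus the cardinal and ordinal bounds $(3,7)$ of [1] become exactly $(5,11)$ in general metrics. Together with [3, 4], these theorems determine the optimal deterministic distortion in general metrics for all four objectives, both kinds of information, and both free and restricted mechanisms. The lower bounds are the new contribution.

**Ideas and tools from elsewhere.** Placing half of a district at the optimum and half at a midpoint is the classical example of [8], also used in [1]. Recording the tie-breaking of $f$ as a tournament is the "bias tournament" of [4]. Here we must control a whole family of tournaments, one for each set of bottom-ranked alternatives. We also use two standard results.

- *Ramsey's theorem* [10]. For all $r,c,h$ and all sufficiently large $m$, every $c$-colouring of the $r$-subsets of $[m]$ has a homogeneous set of size $h$, that is, one whose $r$-subsets all have the same colour.
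- *Hoeffding's inequality* [9]. If $k$ numbers are sampled uniformly without replacement from a finite list in $[0,1]$, their mean exceeds the mean of the list by more than $\delta$ with probability at most $e^{-2k\delta^2}$.

## 2. The matching upper bounds

We recall the arguments of [3, 4], both for completeness and to confirm that restricted mechanisms attain all the upper bounds.

Let $o$ be an optimal alternative and put $r_i=d(y_i,o)$. Let $K_i$ denote $c_i$ or $M_i$, according to the objective. The triangle inequality gives

$$K_i(x)\le K_i(x')+d(x,x'),\qquad d(x,x')\le K_i(x)+K_i(x').$$

For $g$, use Plurality Veto [7]. Start with the list $y_1,\dots,y_k$. For $i=1,\dots,k$, representative $i$ deletes a remaining entry $y_{\pi(i)}$ that it ranks lowest. The last entry deleted, $w=y_j$, wins. Then $d(y_i,w)\le d(y_i,y_{\pi(i)})\le r_i+r_{\pi(i)}$ for all $i$, and $d(y_j,w)=0$. Since $\pi$ is a permutation,

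$$\sum_iK_i(w)\le\sum_i\bigl(K_i(y_i)+2r_i\bigr)-d(w,o).\tag{1}$$

**Ordinal avg-avg.** There is an ordinal rule $f$ with $c_i(y_i)\le3c_i(x)$ for all $x\in A$ [6]. Then $r_i\le4c_i(o)$, and (1) gives $\sum_i c_i(w)\le11\sum_i c_i(o)-d(w,o)$. We also have $\sum_i c_i(w)\le\sum_i c_i(o)+k\,d(w,o)$. Eliminating $d(w,o)$ bounds the distortion by $11-10/(k+1)$. With Theorem 1(a), the optimum for $k$ districts is therefore $11-\Theta(1/k)$.

**Ordinal avg-max.** Let $y_i$ be the favourite alternative of the first agent in $N_i$. Then $r_i\le2M_i(o)$ and $M_i(y_i)\le3M_i(o)$, so (1) gives 7.

**Cardinal mechanisms.** Let $y_i$ minimize $K_i$. Then $r_i\le2K_i(o)$, so (1) gives 5 for avg-avg and avg-max. Also $K_i(w)\le K_i(o)+2K_j(o)$, which gives 3 for max-avg and max-max.

## 3. Ordinal lower bounds: the metric construction

Throughout Sections 3–5, fix an ordinal mechanism $(f,g)$ with finite distortion for the objective in question.

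### 3.1 Two preliminary lemmas

A ranking held by a point $v$ is *compatible* with a pseudometric $d$ if $d(v,\cdot)$ is nondecreasing along it.

**Lemma 4 (removing ties).** *Let $d$ be a pseudometric on the disjoint union of $A$ and the agents. Let $y_1,\dots,y_k$ be distinct alternatives (possibly none). Suppose that every agent and every $y_i$ holds a compatible ranking. Suppose also that each $y_i$ ranks itself first and lists the other $y_j$ consecutively, in increasing order of $j$. Then there are metrics arbitrarily close to $d$ in which distance strictly increases along all these rankings.*

*Proof.* We assign a value $\rho\in[1,2]$ to each unordered pair of distinct points. Set

$$\rho(y_i,y_j)=\tfrac32+\tfrac{i+j}{10k}\in(1.5,\,1.7).$$

These values increase along the block of other $y_j$'s in the ranking of $y_i$. Every other pair occurs as (holder, ranked alternative) in at most one ranking. So the remaining values can be chosen to make $\rho$ strictly increasing along every ranking, where $\rho(x,x)=0$. Since its nonzero values lie in $[1,2]$, $\rho$ is a metric. Take $d+\eta\rho$ with $\eta>0$ small. ∎

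Costs are continuous in $d$. We may therefore compute cost ratios in such a pseudometric, provided the prescribed rankings include all those that the mechanism reads. A positive cost against a zero cost means unbounded distortion.

**Lemma 5.** *If every agent of a district ranks a nonempty set $S$ above $A\setminus S$, then $f$ chooses an element of $S$.*

*Proof.* Consider this district alone, so that its representative wins. Put the agents and $S$ at one point, and $A\setminus S$ at another. All rankings are compatible. A winner outside $S$ would give unbounded distortion. ∎

### 3.2 Traps

We will give $g$ a single input for which every answer is bad. The input is built from a cycle of alternatives. If $g$ picks an alternative on the cycle, the next one turns out to be much better. Each representative is attached to one position of the cycle, and is bad whenever the alternative at that position is.

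**Definition.** Fix $A$, a district size $\lambda$ and $k\ge2$. A *trap of weight $P$* consists of the following.

1. Pairwise distinct alternatives $y_1,\dots,y_k$ and $a_t$ ($t\in\mathbb Z_L$), and an injection $\tau:[k]\to\mathbb Z_L$. We write
$$o_t=a_{t+1},\qquad F_t=\{a_t\}\cup\{y_j:\tau(j)=t\}.$$
2. For each $t$, an *exempt index* $j_t\in[k]$, such that $j_{\tau(j)}=j$ for all $j$.
3. For each $t$ and each $i\ne j_t$, a profile $W_{t,i}$ of $\lambda$ rankings with $f(W_{t,i})=y_i$. Each of its rankings has $y_i$ and $o_t$ in the first two places, in either order, and has $F_t$ in the last $|F_t|$ places.

Let $p_{t,i}$ be the fraction of rankings in $W_{t,i}$ that put $y_i$ first. We require $\sum_{i\ne j_t}p_{t,i}\le P$ for every $t$.

**Proposition 6.** *If a trap of weight $P$ exists, then on instances with alternative set $A$ and $k$ districts of size $\lambda$, the avg-avg distortion is at least*

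$$\frac{6k}{P+6}-1.$$

*If every $p_{t,i}<1$, the avg-max distortion on such instances is at least $7(k-1)/(k+5)$.*

*Proof.* Put $Y=\{y_1,\dots,y_k\}$, $S=Y\cup\{a_t:t\in\mathbb Z_L\}$ and $Z=A\setminus S$. Note that $S=\bigcup_tF_t$.

**Step 1: the input to $g$.** With $s=\tau(i)$, give $y_i$ the ranking

$$y_i\ \succ\ \underbrace{a_s\succ a_{s-1}\succ\dots\succ a_{s+2}}_{L-1\text{ terms}}\ \succ\ Y\setminus\{y_i\}\ \succ\ a_{s+1}\ \succ\ Z.\tag{2}$$

Here $Y\setminus\{y_i\}$ is listed by increasing index, and $Z$ in a fixed order. These rankings have the form required by Lemma 4. Let $w$ be the output of $g$ on the representatives $y_1,\dots,y_k$ with rankings (2) and district sizes $\lambda$.

We claim that $w\in S$. Give all agents of district $i$ the ranking of $y_i$. By Lemma 5, the district elects $y_i$. Put $S$ and all agents at one point, and $Z$ at another. All rankings are compatible, so $w\in Z$ would give unbounded distortion.

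Fix $t$ with $w\in F_t$, and write $F=F_t$ and $o=o_t$. Since $L\ge k\ge2$, we have $o\notin F$. We now build an instance that gives $g$ the same input and in which $o$ is much better than $w$.

**Step 2: distances between alternatives.** If $y_i\notin F$, then $\tau(i)\ne t$, so $o=a_{t+1}$ lies in the underbraced segment of (2). Let $U_i$ be the initial part of that segment, up to and including $o$. In the descending cyclic list starting at $a_{\tau(i)}$, the element $a_t$ comes directly after $a_{t+1}$. Hence $U_i\cap F=\varnothing$.

Define the distances between distinct alternatives by

- $d(o,x)=1$ for $x\notin F\cup\{o\}$;
- $d(y_i,a)=1$ for $y_i\notin F$ and $a\in U_i$;
- $d(x,z)=3$ for $x\in F$ and $z\in Z\cup\{o\}$;
- distance 2 for every other pair.

The triangle inequality could fail only on a triangle with sides $1,1,3$. Every vertex of such a triangle lies on a side of length 1. But each pair at distance 3 meets $F$, and no pair at distance 1 does. So $d$ is a metric on $A$.

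The rankings (2) are compatible with $d$:

- If $y_i\notin F$, the distances along its ranking are 0, then 1 on $U_i$, and then 2 on everything else.
- If $y_i\in F$, then $\tau(i)=t$, so its ranking ends with $o$ followed by $Z$. The distances are 0, then 2, and finally 3 on $\{o\}\cup Z$.

**Step 3: the agents.** In district $j_t$, place all agents at $y_{j_t}$ and give them its ranking. This district elects $y_{j_t}$, and its agents are within distance 3 of $o$.

For $i\neq j_t$, item 2 of the definition gives $y_i\notin F$. Give district $i$ the profile $W_{t,i}$, so that it elects $y_i$. View $(A,d)$ as a weighted complete graph, fix $h\ge0$, and add each agent of the district as a new vertex:

- An agent who ranks $y_i$ first is joined to $y_i$ and to $o$ by edges of length $1/2$.
- An agent who ranks $o$ first is joined only to $o$, by an edge of length $h$.

Take shortest-path distances. As $d(y_i,o)=1$, distances within $A$ do not change. The agents' distances are as follows.

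| Agent's first choice | to $o$ | to $y_i$ | to $A\setminus(F\cup\{o,y_i\})$ | to $F$ |
|---|---|---|---|---|
| $y_i$ | $1/2$ | $1/2$ | $3/2$ | $5/2$ |
| $o$ | $h$ | $h+1$ | $h+1$ | $h+3$ |

So every ranking in $W_{t,i}$ is compatible. The rule $g$ receives exactly the input of Step 1, and outputs $w\in F$.

**Step 4: the costs.** For avg-avg take $h=0$. For $i\ne j_t$ we have $c_i(o)=p_{t,i}/2$ and $c_i(w)=3-p_{t,i}/2$. Therefore

$$\frac{\sum_ic_i(w)}{\sum_ic_i(o)}\ \ge\ \frac{3(k-1)-P/2}{P/2+3}\ =\ \frac{6k}{P+6}-1.$$

For avg-max take $h=1/2$. For $i\ne j_t$ we have $M_i(o)=1/2$. Since $p_{t,i}<1$, some agent ranks $o$ first, so $M_i(w)=7/2$. Therefore

$$\frac{\sum_iM_i(w)}{\sum_iM_i(o)}\ \ge\ \frac{7(k-1)/2}{(k-1)/2+3}\ =\ \frac{7(k-1)}{k+5}.$$

Lemma 4 removes all ties. ∎

It remains to find traps. The difficulty is that the profiles $W_{t,i}$ reveal $F_t$, and $f$ may use this information when it chooses between $y_i$ and $o_t$.

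## 4. Two agents per district: proof of Theorem 1(a)

Let $A=[m]$, with $m$ sufficiently large in terms of $k$. Let $B\subseteq A$ have size 1 or 2, and let $x,x'\notin B$ be distinct. Write $R(x,x';B)$ for the ranking

$$x\succ x'\succ A\setminus(B\cup\{x,x'\})\succ B,$$

with both blocks in increasing order.

For $x<x'$, apply $f$ to the two-agent profile $\bigl(R(x,x';B),R(x',x;B)\bigr)$. By Lemma 5, it returns $x$ or $x'$. We say that the chosen alternative *$B$-beats* the other.

**Making the relation depend only on order.** Colour each 3-subset of $A$ by three bits. For each position of a singleton $B$ in the subset, record whether the larger of the other two elements $B$-beats the smaller. Colour each 4-subset in the same way by six bits, one for each position of a pair $B$.

Two applications of Ramsey's theorem give a set $H$ of size $k^2+3k$ that is homogeneous for both colourings. Within $H$, whether $x$ $B$-beats $x'$ depends only on the relative order of $x$, $x'$ and the elements of $B$.

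Use the same order rules to define "$B$-beats" for real numbers. Any set of at most $k^2+3k$ reals has an order-preserving injection into $H$, and this injection preserves the relation. So it suffices to build the trap from that many reals. After reflecting the real line if necessary (the injection then reverses order), we may assume that

$$x<b<x'\quad\Longrightarrow\quad x'\ \ \{b\}\text{-beats}\ \ x.\tag{3}$$

Set $y_i=i$, so that $Y=\{1,\dots,k\}$. Set $b_j=-j$ for $j\in[k]$, and $b_{k+1}=b_1$.

**Leaving $b_j$.** Fix $j\in[k]$ and let $B=\{b_j,j\}$. Consider the open intervals $(0,j)$ and $(j,k+1)$. The integers in them are exactly $Y\setminus\{j\}$.

Since the relation depends only on order, one of these intervals, call it $I$, has all its points $B$-beaten by all points of the other. Within $I$, either the larger point always $B$-beats the smaller, or the smaller always $B$-beats the larger. Let $(n_j,n_j+1)$ be the unit interval at the losing end of $I$, so that $n_j\in\{0,\dots,k\}$. Put

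$$u_j=n_j+\frac{j}{k+1}.$$

Then

$$\text{every } i\in Y\setminus\{j\}\ \ \{b_j,j\}\text{-beats}\ \ u_j.\tag{4}$$

**Returning to $b_{j+1}$.** For distinct reals $b,o\notin Y$, write $b\to o$ if all but at most one element of $Y$ $\{b\}$-beat $o$. There are two cases.

*Case 1: whenever $x<x'<b$, the point $x'$ $\{b\}$-beats $x$.* Then $u_j\to b_{j+1}$. Indeed, elements of $Y$ below $u_j$ beat $b_{j+1}$ by the case assumption, and those above $u_j$ beat it by (3).

*Case 2: whenever $x<x'<b$, the point $x$ $\{b\}$-beats $x'$.* Then $b\to b-1$ for every non-integer $b>1$. Indeed, elements of $Y$ below $b-1$ beat $b-1$ by the case assumption, and those above $b$ beat it by (3). Only one integer lies between $b-1$ and $b$. Moreover, (3) gives $b\to b_{j+1}$ for every $b\in(0,1)$. Hence

$$u_j\to u_j-1\to\dots\to\frac{j}{k+1}\to b_{j+1}.$$

In both cases we obtain a $\to$-path from $u_j$ to $b_{j+1}$. Before its endpoint it has at most $k+1$ points. These are all positive and have fractional part $j/(k+1)$.

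**The trap.** Concatenate these paths into the cycle

$$b_1,\ u_1,\ \dots,\ b_2,\ u_2,\ \dots,\ b_k,\ u_k,\ \dots,\ \text{back to } b_1.$$

Its points are distinct and lie outside $Y$. Together with $Y$, they number at most $k+k+k(k+1)=k^2+3k$. Call the cycle $(a_t)_{t\in\mathbb Z_L}$, and let $\tau(j)$ be the position of $b_j$.

- If $t=\tau(j)$, then $F_t=\{b_j,j\}$ and $o_t=u_j$. Set $j_t=j$ and use (4).
- Otherwise $F_t=\{a_t\}$ and $a_t\to o_t$. Let $j_t$ be the exceptional element of $Y$, or any element if there is no exception.

In both cases, $y_i$ $F_t$-beats $o_t$ for every $i\ne j_t$. After mapping into $H$, the two-agent profile that defines this relation serves as $W_{t,i}$, with $p_{t,i}=1/2$.

We thus have a trap of weight $(k-1)/2$. Proposition 6 gives the avg-avg bound $\frac{12k}{k+11}-1=\frac{11(k-1)}{k+11}$, as well as the avg-max bound. ∎

## 5. Polynomial size: proof of Theorem 1(b)

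Put $\delta=1/\lambda$, $k=\lambda^3$, $m=6\lambda^4$ and $A=[m]$.

In this section $B=(z,a)$ is an *ordered* pair of distinct alternatives. The ranking $R(x,x';B)$ is defined as before, except that it ends with $z\succ a$. Thus both $\{a\}$ and $\{z,a\}$ are final segments of it.

**Thresholds.** For distinct $y,o\notin B$, consider all profiles of $\lambda$ rankings, each equal to $R(y,o;B)$ or $R(o,y;B)$. By Lemma 5, $f$ chooses $y$ or $o$ on each of them, and it follows a unanimous first choice.

Let $p_B(y,o)\in[\delta,1]$ be the least fraction of agents ranking $y$ first in such a profile on which $f$ chooses $y$. On a profile where this fraction is $p_B(y,o)-\delta$, the rule must choose $o$. Hence

$$p_B(y,o)+p_B(o,y)\le1+\delta.\tag{5}$$

Set $p_B(y,o)=0$ if $y=o$ or if either of them lies in $B$. Define

$$q_B(o)=\frac1m\sum_{y\in A}p_B(y,o),\qquad G_B=\Bigl\{o\in A:\ q_B(o)\le\tfrac12+\delta\Bigr\}.$$

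By (5), the mean of $q_B$ over $A$ is at most $(1+\delta)/2$. Markov's inequality gives

$$|G_B|\ \ge\ m\Bigl(1-\frac{1+\delta}{1+2\delta}\Bigr)\ \ge\ \frac{m\delta}2\ =\ 3k.\tag{6}$$

**Choosing the representatives.** Let $Y$ be a uniformly random $k$-subset of $A$. For fixed $B$ and $o$, Hoeffding's inequality gives

$$\Pr\Bigl[\frac1k\sum_{y\in Y}p_B(y,o)>q_B(o)+\delta\Bigr]\le e^{-2k\delta^2}=e^{-2\lambda}.$$

There are fewer than $m^3=216\lambda^{12}$ pairs $(B,o)$, and $216\lambda^{12}<e^{2\lambda}$ for $\lambda\ge25$. So we can fix $Y=\{y_1,\dots,y_k\}$ such that

$$\sum_{y\in Y}p_B(y,o)\le P:=k\bigl(\tfrac12+2\delta\bigr)\qquad\text{for every }B\text{ and every }o\in G_B.\tag{7}$$

**Choosing the cycle.** Start at any $a_0\notin Y$. For $t=0,1,2,\dots$, let $j_t\in[k]$ be congruent to $t$ modulo $k$, and put $B_t=(y_{j_t},a_t)$. Choose $a_{t+1}\in G_{B_t}\setminus Y$ different from the preceding $k$ terms of the sequence (or from all preceding terms, if there are fewer). At most $2k$ alternatives are excluded, so (6) makes this possible.

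Let $u$ be the first index such that $a_u=a_s$ for some $s<u$. Then $a_s,\dots,a_{u-1}$ form a cycle of $L=u-s>k$ distinct alternatives outside $Y$. Identify $\{s,\dots,u-1\}$ with $\mathbb Z_L$. For each $j\in[k]$, choose $\tau(j)$ in this range with $j_{\tau(j)}=j$.

Each $F_t$ is either $\{a_t\}$ or $\{y_{j_t},a_t\}$, so it is a final segment of every ranking $R(\cdot,\cdot\,;B_t)$. For $i\ne j_t$, the alternatives $y_i$ and $o_t=a_{t+1}$ are distinct and lie outside $B_t$. Let $W_{t,i}$ be a profile attaining $p_{B_t}(y_i,o_t)$. By (7), this is a trap of weight $P$.

Proposition 6 now gives distortion at least

$$\frac{12}{1+4\delta+12/k}-1\ \ge\ 11-\frac{48}{\lambda}-\frac{144}{\lambda^3}\ \ge\ 11-\frac{49}\lambda.\qquad∎$$

## 6. Restricted cardinal mechanisms: proof of Theorem 2

Here the metric on the alternatives is fixed in advance and known to both rules. We first need a special case of the bipartite induced Ramsey theorem (see [10, §9.3]). We include the standard proof.

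**Lemma 7.** *For every $k\ge3$ there is a finite connected bipartite graph $G$ with the following property. Suppose one endpoint of each edge is chosen. Then there are vertices $y_1,\dots,y_k$ on one side and $o_1,\dots,o_k$ on the other such that*

- *$y_i$ is adjacent to $o_j$ exactly when $i\ne j$, and*
- *the chosen endpoint of every edge $y_io_j$ is $y_i$.*

*Proof.* Let $r=2k-3$. Let $G$ be the incidence graph between the points of $[N]$ and the $r$-subsets of $[N]$, for large $N$. It is connected.

Colour each $r$-set by a vector in $\{\text{point},\text{set}\}^r$. The $\ell$-th entry records which endpoint is chosen on the edge to the set's $\ell$-th smallest element. Take a homogeneous set $H$ of size $k+(k+1)r$. In its common colour vector, some $k-1$ positions carry the same entry.

Choose $x_1<\dots<x_k$ in $H$, leaving $r$ unused elements of $H$ before $x_1$, after $x_k$, and in each gap. For each $j$, use the unused elements to complete $\{x_i:i\ne j\}$ to an $r$-set $E_j\subseteq H$ in which these $x_i$ occupy the selected $k-1$ positions.

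Then $x_i\in E_j$ exactly when $i\ne j$, and the same side is chosen on all these edges. If it is the point side, take $y_i=x_i$ and $o_j=E_j$. Otherwise take $y_i=E_i$ and $o_j=x_j$. ∎

A district with agents at the two ends of an edge might elect neither endpoint. Passing to a product graph makes it costly to do this often.

Let $\nu=|V(G)|$ and $T=k(2\nu+1)\nu$. Let $\Gamma$ be the $T$-fold Cartesian power of $G$. Its vertex set is $V(G)^T$, and an edge changes one coordinate along an edge of $G$. It has the following properties.

- It is connected and bipartite.
- Its edges are partitioned into $T\nu^{T-1}$ induced copies of $G$.
- Two distinct vertices have at most $\nu$ common neighbours. Indeed, if they differ in one coordinate, all common neighbours lie in their shared copy of $G$. If they differ in two coordinates, there are at most two. Otherwise there are none.

Fix a restricted cardinal mechanism. For each edge $e$ of $\Gamma$, fix a district with one agent at each endpoint, and let $z(e)$ be its representative. Call $e$ *bad* if $z(e)\notin e$. By bipartiteness, the distances from any vertex to the two endpoints of an edge differ by exactly 1. Charge each bad edge $e$ to the endpoint $u$ farther from $z(e)$. Then $d(z(e),u)\ge2$.

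**Case 1: some vertex $u$ receives at least $k(2\nu+1)$ charges.** Write the edges charged to $u$ as $uv_\alpha$, with representatives $z_\alpha$. Draw an arc $\alpha\to\beta$ when $\alpha\ne\beta$ and $z_\alpha$ is adjacent to $v_\beta$.

Such a $v_\beta$ is a common neighbour of $u$ and $z_\alpha$, so all out-degrees are at most $\nu$. Every subgraph of the underlying undirected graph therefore has a vertex of degree at most $2\nu$. Greedy selection gives an independent set of size $k$.

Take the instance formed by the corresponding $k$ districts. The social cost of $u$ is $k$. For distinct selected $\alpha,\beta$, the distances $d(z_\alpha,u)$ and $d(z_\alpha,v_\beta)$ differ by 1. The first is at least 2 and the second is not 1, so their sum is at least 5. Every representative thus has social cost at least $5(k-1)$. The distortion is at least $5(k-1)/k$.

**Case 2: every vertex receives fewer than $k(2\nu+1)$ charges.** Then there are fewer than $k(2\nu+1)\nu^T=T\nu^{T-1}$ bad edges, so some copy of $G$ has none. Apply Lemma 7 to that copy, with $z(e)$ as the chosen endpoint of $e$. Let $y_j$ be the winner when the representatives are $(y_1,\dots,y_k)$.

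For $i\ne j$, let district $i$ be the district of the edge $y_io_j$. It elects $y_i$. Put both agents of district $j$ at $y_j$. This district elects $y_j$, since otherwise $k$ copies of it would give unbounded distortion. So $y_j$ wins in this instance.

For $i\ne j$ we have $d(y_j,y_i)=2$, because the two vertices have a common neighbour $o_\ell$ with $\ell\notin\{i,j\}$. Hence $d(y_j,o_j)\le3$. Equality holds because $y_j$ and $o_j$ are nonadjacent and lie on opposite sides. The social cost of $y_j$ is therefore $5(k-1)$, while that of $o_j$ is $(k-1)+6$.

In both cases the distortion is at least $5(k-1)/(k+5)$.

For avg-max, repeat the argument with one-agent districts. Use an agent at the midpoint of each edge, and a single agent at $y_j$ in district $j$. In a bipartite graph, the distance from a vertex to the midpoint of an edge equals its average distance to the two endpoints. All ratios are therefore unchanged. Section 2 gives the matching upper bounds. ∎

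Free cardinal mechanisms achieve distortion 3 [3]. So requiring the winner to be a representative raises the optimal social-cost distortion from 3 to 5 in general metrics. For finitely many alternatives on a line, this requirement costs nothing [1].

## 7. The maximum objectives: proof of Theorem 3

Take four alternatives at pairwise distance 2, realized as the complete graph with edges of length 2. For each pair $E$ of alternatives, consider a district with a single agent at the midpoint of the edge $E$. This agent is at distance 1 from the members of $E$, and at distance 3 from the other two alternatives.

There are six such districts and only four possible representatives. So two distinct pairs $E,E'$ receive the same representative. Choose $x\in E\setminus E'$ and $x'\in E'\setminus E$, and consider the two instances with districts

$$\bigl(E,\{x,x'\}\bigr)\qquad\text{and}\qquad\bigl(E',\{x,x'\}\bigr).$$

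The rule $g$ receives the same input in both, so it returns the same winner.

With one agent per district, max-avg and max-max coincide. In the first instance, $x$ has cost 1 and every other alternative has cost 3. In the second, $x'$ has cost 1 and every other alternative has cost 3. Since $x\neq x'$, the ratio is 3 in at least one of them. Section 2 gives the matching upper bound. ∎
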